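# A short proof of the mixed Hessian inequality on Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H. Sun's theorem that Gårding's inequality holds for the complex Hessian measures of bounded $m$-subharmonic functions with respect to a Hermitian metric. We show that such a function is a decreasing limit of smooth ones whose Hessian measures are close, in total variation, to heat regularizations of its own Hessian measure. The theorem then follows from the pointwise inequality and Hölder's inequality.

## 1. Introduction

Let $(Y,\omega)$ be a Hermitian manifold of dimension $n$, let $1\le m\le n$, and put $dd^c=i\partial\bar\partial$. Let $\Gamma_m$ be the cone of real $(1,1)$-forms $\alpha$ with $\alpha^k\wedge\omega^{n-k}>0$ for $1\le k\le m$.

Let $\chi$ be a smooth real $(1,1)$-form. A locally bounded function $u$ is *$(\chi,\omega,m)$-subharmonic* if $u(x)=\operatorname{ess\,limsup}_{y\to x}u(y)$ at every point and
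$$(\chi+dd^cu)\wedge\alpha_1\wedge\dots\wedge\alpha_{m-1}\wedge\omega^{n-m}\ge0$$
for all locally defined smooth $\alpha_1,\dots,\alpha_{m-1}\in\Gamma_m$. Mixed Hessian measures of such functions were defined by Kołodziej and Nguyen [KN2].

**Theorem A.** *Let $(Y,\omega)$ be a Hermitian manifold, compact or not. For $1\le i\le m$, let $\chi_i$ be a smooth real $(1,1)$-form and let $u_i$ be a locally bounded $(\chi_i,\omega,m)$-subharmonic function. Let $\mu$ be a positive Radon measure and let $f_i\ge0$ be Borel functions such that*
$$(\chi_i+dd^cu_i)^m\wedge\omega^{n-m}\ge f_i\,\mu .$$
*Then*
$$(\chi_1+dd^cu_1)\wedge\dots\wedge(\chi_m+dd^cu_m)\wedge\omega^{n-m}\ge(f_1\cdots f_m)^{1/m}\mu .$$

This contains the main result of Sun [S, Theorem 1.2], together with its global and twisted forms [S, Theorems 4.5 and 4.7]. Sun also assumes that $\mu$ is absolutely continuous with respect to a Hessian measure. We do not use this assumption, which is in any case automatic on $\{f_1>0\}$.

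### Previous results

For smooth functions, Theorem A is Gårding's inequality [G]. For $m=n$ and plurisubharmonic functions, it is due to Kołodziej [K] when $\mu$ is Lebesgue measure, and to Dinew [D] when $\mu$ does not charge pluripolar sets. Dinew and Lu [DL] simplified Dinew's argument and treated all $m$ for Kähler $\omega$. Both [D] and [DL] also allow certain unbounded functions. For Hermitian $\omega$, Pang, Sun, Wang and Zhou [PSWZ, Proposition 6.3] treated Hessian measures with Lebesgue densities.

The general Hermitian case is due to Sun [S], whose proof is the only one I know. It adapts the scheme of [DL] and has four stages.

1. It establishes a criterion for convergence in capacity. This uses envelopes, the domination principle and Cauchy–Schwarz inequalities for torsion terms.
2. It solves Hessian equations with singular right-hand sides.
3. It proves a special case by a four-step approximation, which also uses $L^\infty$ estimates and a uniqueness theorem for weak solutions.
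4. It obtains the general case by a further approximation.

### What is new

We replace all four stages by one estimate for smooth functions, Lemma 2 below. It yields a regularization theorem, Theorem B, from which Theorem A follows in a few lines. Lemma 2, Theorem B and this deduction are the new contributions.

The main observation is that a smooth admissible potential $U$ satisfies $U-P_tU\le\kappa t$, where $P_t$ is the heat semigroup and $\kappa$ does not depend on $U$. If measures are regularized by the adjoint of $P_t$, this inequality takes the place of the compactness argument in capacity.

Three ideas are borrowed. Smoothing the measure and solving an equation in order to apply the pointwise inequality goes back to [K] and [D]. Our penalized equation is a variant of Berman's [B], whose method was applied to this problem in [DL]. The passage from a ball to a torus is also from [DL]. No result of [S] or [PSWZ] is used.

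## 2. Standard facts

In Sections 2–4, $(X,\omega)$ is a compact connected Hermitian manifold and $\gamma$ is a second Hermitian metric. Write
$$\gamma_v=\gamma+dd^cv,\qquad H(v)=\gamma_v^m\wedge\omega^{n-m}.$$
Call $v$ *admissible* if it is smooth and $\gamma_v\in\Gamma_m$ everywhere. The total variation of a measure $\sigma$ is denoted $\|\sigma\|$.

**(F1) Pointwise algebra** ([G]; see also [KN1, §2]). The cone $\Gamma_m$ is open and convex. If $\alpha\in\Gamma_m$, then $\alpha^{m-1}\wedge\omega^{n-m}$ is a positive form. If $\alpha_i\in\Gamma_m$ and $\alpha_i^m\wedge\omega^{n-m}=g_i\,\omega^n$, then
$$\alpha_1\wedge\dots\wedge\alpha_m\wedge\omega^{n-m}\ge(g_1\cdots g_m)^{1/m}\omega^n .$$
In terms of eigenvalues, $\Gamma_k=\{S_1>0,\dots,S_k>0\}$, where $S_j$ are the elementary symmetric polynomials. Deleting one entry of a vector in $\Gamma_{k+1}$ gives a vector in $\Gamma_k$.

**(F2) Smooth solvability** ([CX, Theorem 3.1(1)], based on the estimates of [Sz]). If $G\in C^\infty(X\times\mathbb R)$ satisfies $\partial_sG(x,s)\ge c>0$, then $H(U)=e^{G(x,U)}\omega^n$ has an admissible solution.

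The classical case $G=Ks+F(x)$ would suffice for us; see the remark in Section 6.

**(F3) Smooth approximation** ([GL, Theorem 1.7], extending [KN1, Lemma 3.20]). Every bounded $(\gamma,\omega,m)$-subharmonic function is the pointwise limit of a decreasing sequence of admissible functions $\psi_j$.

The references give $\gamma_{\psi_j}\in\overline{\Gamma_m}$. To enter the open cone, normalize so that $\psi_1\le0$ and use $(1-1/j)\psi_j$.

**(F4) Decreasing limits** ([KN2, Lemma 5.1], expanded multilinearly in charts). Mixed Hessian measures are local and multilinear. They converge weakly when the potentials decrease to bounded limits. Moreover, if $\psi_j\downarrow u$ as in (F3), then $\psi_jH(\psi_j)\to uH(u)$ weakly.

We also use that the maximum of two $(\gamma,\omega,m)$-subharmonic functions is again one. Apart from this, (F3) and (F4) are all that we need about nonsmooth functions. They are foundations of the theory, and [S] uses them as well.

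**(F5) The heat semigroup.** The operator $\Delta f=dd^cf\wedge\omega^{n-1}/\omega^n$ is real and elliptic, and it annihilates constants. Its heat semigroup has a smooth kernel [BGV, Chapter 2]:
$$P_tf(x)=\int_Xp_t(x,y)f(y)\,\omega^n(y),\qquad t>0.$$
We have $P_t1=1$, and $p_t>0$ by the strong maximum principle. For continuous $f$, $P_tf\to f$ uniformly as $t\to0$.

For a finite positive measure $\sigma$, let $P_t^*\sigma$ be the measure with smooth density $y\mapsto\int p_t(x,y)\,d\sigma(x)$ with respect to $\omega^n$. Then $\int f\,P_t^*\sigma=\int P_tf\,d\sigma$. Thus $P_t^*$ preserves mass, and $P_t^*\sigma\to\sigma$ weakly as $t\to0$. If $\sigma_j\to\sigma$ weakly and $t$ is fixed, then $\|P_t^*\sigma_j-P_t^*\sigma\|\to0$, because the densities converge pointwise and boundedly.

Put $\kappa=\max_X(\gamma\wedge\omega^{n-1}/\omega^n)$. Every admissible $v$ satisfies $\Delta v\ge-\kappa$. Hence
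$$v-P_tv=-\int_0^tP_s\Delta v\,ds\le\kappa t. \tag{1}$$

## 3. Two estimates for smooth functions

In this section, $C$ denotes constants depending only on $X,\omega,\gamma,m$ and the bound $M$.

For admissible $v,w$ and $h=v-w$, (F1) gives
$$H(v)-H(w)=dd^ch\wedge T,\qquad T=m\int_0^1\gamma_{w+sh}^{m-1}\wedge\omega^{n-m}\,ds\ \ge0. \tag{2}$$

The first lemma is a Chern–Levine–Nirenberg estimate in the style of [KN1, §2], which we prove for completeness. It is the only place where torsion has to be estimated.

**Lemma 1.** *If $v,w$ are admissible and $|v|,|w|\le M$, then*
$$\int_XH(v)\le C,\qquad \int_X(v-w)\big(H(v)-H(w)\big)\le C\sup_X|v-w|^2 .$$

*Proof.* We first show by induction on $p$ that
$$\Big|\prod_{i\in I}\lambda_i\Big|\le n^pS_p(\lambda)\qquad\text{for }\lambda\in\Gamma_{p+1}\subset\mathbb R^n,\ |I|=p.$$
The case $p=0$ is trivial. For $p\ge1$, write $\lambda=(\lambda_1,\lambda')$ with $\lambda_1$ the largest entry. Then $\lambda'\in\Gamma_p$, and $|\lambda_i|\le n\lambda_1$ for all $i$ because $S_1(\lambda)>0$. Remove one index from $I$, choosing the index $1$ if it is present. By induction, the product is at most
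$$n\lambda_1\cdot n^{p-1}S_{p-1}(\lambda')\le n^p\big(\lambda_1S_{p-1}(\lambda')+S_p(\lambda')\big)=n^pS_p(\lambda).$$

Diagonalizing $\gamma_v$, we deduce that
$$|\gamma_v^p\wedge\Theta|\le C_\Theta\,\gamma_v^p\wedge\omega^{n-p}\qquad(p\le m-1)$$
for each fixed smooth $(n-p,n-p)$-form $\Theta$.

Put $I_p=\int_X\gamma_v^p\wedge\omega^{n-p}$. Since $d\gamma_v=d\gamma$, the form $dd^c(\gamma_v^p\wedge\omega^{n-p-1})$ is a sum of terms $\gamma_v^q\wedge\Theta$ with $q\le p$ and $\Theta$ independent of $v$. Therefore
$$\int_X\big|dd^c(\gamma_v^p\wedge\omega^{n-p-1})\big|\le C(I_0+\dots+I_p)\qquad(p\le m-1). \tag{3}$$
By Stokes' theorem,
$$I_{p+1}=\int_X\gamma\wedge\gamma_v^p\wedge\omega^{n-p-1}+\int_Xv\,dd^c(\gamma_v^p\wedge\omega^{n-p-1})\le C(I_0+\dots+I_p).$$
So $I_0,\dots,I_m\le C$, which proves the first assertion.

Applying this bound and (3) to the functions $w+sh$ in (2) gives $\int_X|dd^cT|\le C$. Since $h\,dd^ch=\frac12dd^c(h^2)-i\partial h\wedge\bar\partial h$ and $T\ge0$,
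$$\int_Xh\,dd^ch\wedge T\le\frac12\int_Xh^2\,dd^cT\le C\sup_Xh^2.\qquad\square$$

The next lemma is the main step. It moves $H(\psi)$ close to its heat regularization by a uniformly small change of $\psi$.

**Lemma 2.** *Let $\psi$ be admissible with $|\psi|\le M$, let $t>0$, and let $0<\varepsilon\le1$. There is an admissible $U$ with $|U-\psi|\le2\varepsilon$ and*
$$\|H(U)-P_t^*H(\psi)\|\le C\varepsilon+\frac1\varepsilon\int_X(P_t\psi-\psi+\kappa t)\,H(\psi).$$

*Proof.* Both $H(\psi)$ and $\nu=P_t^*H(\psi)$ are smooth positive volume forms. Put $L=\max_X|\log(H(\psi)/\nu)|$ and
$$\beta(s)=\frac s4+\Big(\frac{2s}{3\varepsilon}\Big)^N ,$$
where $N$ is an odd integer so large that
$$|e^{\beta(s)}-1|\le\varepsilon\ \text{ for }|s|\le\varepsilon,\qquad\text{and}\qquad\beta(2\varepsilon)>L. \tag{4}$$
The function $\beta$ is odd and $\beta'\ge1/4$. By (F2), there is an admissible $U$ with
$$H(U)=e^{\beta(h)}\nu,\qquad h=U-\psi. \tag{5}$$

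At a maximum point of $h$, (2) gives $H(U)\le H(\psi)$, so $\beta(h)\le L$. At a minimum point, similarly, $\beta(h)\ge-L$. By (4), $|h|\le2\varepsilon$ on $X$.

By (5), $H(U)-\nu$ has the same sign as $h$. Considering the sets $\{|h|\le\varepsilon\}$ and $\{|h|>\varepsilon\}$ separately, and using (4) on the first, we obtain
$$|H(U)-\nu|\le\varepsilon\nu+\frac h\varepsilon\,\big(H(U)-\nu\big). \tag{6}$$
By the definition of $\nu$,
$$\int_Xh\,\big(H(U)-\nu\big)=\int_Xh\,\big(H(U)-H(\psi)\big)+\int_X(h-P_th)\,H(\psi).$$
The first term on the right is at most $C\varepsilon^2$, by Lemma 1 with the bound $M+2$. For the second, (1) applied to $U$ gives
$$h-P_th=(U-P_tU)+(P_t\psi-\psi)\le\kappa t+P_t\psi-\psi .$$
Finally, $\nu(X)=\int_XH(\psi)\le C$. Integrating (6) proves the lemma. $\square$

## 4. Regularization

**Theorem B.** *Let $u$ be a bounded $(\gamma,\omega,m)$-subharmonic function on $X$. There are numbers $\tau_k>0$ such that, for every choice of $t_k\in(0,\tau_k]$, there exist admissible functions $U_k\downarrow u$ with*
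$$\|H(U_k)-P_{t_k}^*H(u)\|\longrightarrow0 .$$

*Proof.* Take admissible $\psi_j\downarrow u$ from (F3). They are uniformly bounded. Put
$$\delta_j(t)=\int_X(P_t\psi_j-\psi_j+\kappa t)\,H(\psi_j),\qquad\delta(t)=\limsup_{j\to\infty}\delta_j(t).$$
These numbers are nonnegative by (1). For $j\ge l$ we have $P_t\psi_j\le P_t\psi_l$, so (F4) gives
$$\delta(t)\le\int_X(P_t\psi_l-u+\kappa t)\,H(u).$$
As $t\to0$, the right side tends to $\int_X(\psi_l-u)H(u)$. This tends to $0$ as $l\to\infty$, by dominated convergence. Hence $\delta(t)\to0$ as $t\to0$.

Let $\varepsilon_k=2^{-k}$, and choose $\tau_k$ such that $\delta<\varepsilon_k^2$ on $(0,\tau_k]$. Given $t_k\in(0,\tau_k]$, use (F4) and (F5) to choose $j_1<j_2<\cdots$ with
$$\delta_{j_k}(t_k)\le\varepsilon_k^2,\qquad\|P_{t_k}^*H(\psi_{j_k})-P_{t_k}^*H(u)\|\le\varepsilon_k .$$
Apply Lemma 2 to $(\psi_{j_k},t_k,\varepsilon_k)$, and add $6\varepsilon_k$ to the resulting function. We obtain an admissible $U_k$ with
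$$\|H(U_k)-P_{t_k}^*H(u)\|\le(C+2)\varepsilon_k,\qquad\psi_{j_k}+4\varepsilon_k\le U_k\le\psi_{j_k}+8\varepsilon_k ,$$
where $C$ does not depend on $k$. Since $8\varepsilon_{k+1}=4\varepsilon_k$, the sequence $U_k$ decreases to $u$. $\square$

## 5. Proof of Theorem A

**The compact case with positive forms.** Suppose that $Y=X$ is compact and connected and that each $\chi_i$ is a Hermitian metric. Write
$$H_i(v)=(\chi_i+dd^cv)^m\wedge\omega^{n-m},\qquad\sigma=(f_1\cdots f_m)^{1/m}\mu .$$
The measure $\sigma$ is finite, since $\sigma\le\frac1m\sum_iH_i(u_i)$.

The semigroup $P_t$ depends only on $\omega$. We can therefore apply Theorem B to each $u_i$, with $\gamma=\chi_i$ and one common sequence $t_k\to0$. This gives smooth functions $U_{i,k}\downarrow u_i$. Write
$$H_i(U_{i,k})=a_{i,k}\,\omega^n,\qquad P_{t_k}^*H_i(u_i)=b_{i,k}\,\omega^n .$$
These densities are bounded in $L^1$, and $a_{i,k}-b_{i,k}\to0$ in $L^1$. It follows that
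$$r_k:=\prod_ia_{i,k}^{1/m}-\prod_ib_{i,k}^{1/m}\longrightarrow0\quad\text{in }L^1 .$$
To see this, change one factor at a time, and use $|a^{1/m}-b^{1/m}|\le|a-b|^{1/m}$ and Hölder's inequality.

By the hypothesis and Hölder's inequality for the measure $p_{t_k}(\cdot,y)\mu$,
$$\prod_ib_{i,k}(y)^{1/m}\ge\prod_i\Big(\int_Xp_{t_k}(x,y)f_i(x)\,d\mu(x)\Big)^{1/m}\ge\int_Xp_{t_k}(x,y)\,d\sigma(x).$$
Gårding's pointwise inequality (F1) now gives
$$\bigwedge_{i=1}^m(\chi_i+dd^cU_{i,k})\wedge\omega^{n-m}\ \ge\ \prod_ia_{i,k}^{1/m}\,\omega^n\ \ge\ P_{t_k}^*\sigma+r_k\,\omega^n .$$
Let $k\to\infty$. By (F4), the left side converges weakly to the mixed measure of $u_1,\dots,u_m$. By (F5), the right side converges weakly to $\sigma$. This proves the inequality.

**The general case.** The assertion is local. Take a relatively compact coordinate ball $B_3$ about a given point, where $B_r=\{|z|<r\}$. It suffices to prove the inequality on $B_1$.

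Put $\rho=A(|z|^2-2)$, with $A$ so large that for every $i$,
$$\chi_i+dd^c\rho>0\ \text{ on }\overline{B_2},\qquad\rho<u_i\ \text{ on }B_1,\qquad\rho>u_i\ \text{ on }B_3\setminus B_{3/2}.$$
Regard $B_3$ as an open subset of the torus $X=\mathbb C^n/8(\mathbb Z+i\mathbb Z)^n$. By a partition of unity, there are Hermitian metrics $\tilde\omega$ and $\gamma_i$ on $X$ that equal $\omega$ and $\chi_i+dd^c\rho$, respectively, on $B_2$. Define
$$v_i=\max(u_i-\rho,0)\ \text{ on }B_2,\qquad v_i=0\ \text{ on }X\setminus B_2 .$$
On $B_2$, $v_i$ is a maximum of two $(\gamma_i,\tilde\omega,m)$-subharmonic functions. On the open set $X\setminus\overline{B_{3/2}}$ it vanishes. So $v_i$ is bounded and $(\gamma_i,\tilde\omega,m)$-subharmonic on $X$.

On $B_1$ we have $\tilde\omega=\omega$ and $\gamma_i+dd^cv_i=\chi_i+dd^cu_i$. The compact case, applied to the functions $v_i$ and the measure $\mathbf 1_{B_1}\mu$, gives the inequality on $B_1$. $\square$

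## 6. Remark on the smooth equation

We quoted (F2) for a general $G$ only for brevity. It is enough to be able to solve $H(U)=e^{KU+F}\omega^n$ for constants $K>0$ and smooth $F$. This is the equation on which (F3) already rests; see [KN1, Theorem 3.17] and the proof of [GL, Theorem 1.7].

Indeed, in Lemma 2, modify $\beta$ outside $[-2\varepsilon,2\varepsilon]$ so that $1/4\le\beta'\le K$ for some $K$. Put $V_0=\psi$ and solve successively
$$H(V_{l+1})=e^{K(V_{l+1}-V_l)+\beta(V_l-\psi)}\nu .$$
Let $d_l=V_{l+1}-V_l$. For $l\ge1$, the mean value theorem gives
$$\log\frac{H(V_{l+1})}{H(V_l)}=Kd_l-\theta_l\,d_{l-1},\qquad0\le\theta_l\le K-\tfrac14 .$$
Evaluating at the extrema of $d_l$ and using (2), we get $\sup|d_l|\le(1-\frac1{4K})\sup|d_{l-1}|$.

Thus $V_{l+1}$ solves (5) with $\nu$ replaced by a volume form $\nu_l$ satisfying $|\log(\nu_l/\nu)|\le K\sup|d_l|\to0$. For large $l$, the proof of Lemma 2 applies to $U=V_{l+1}$. The additional error is at most $4\|\nu_l-\nu\|$, which is eventually less than $\varepsilon$.

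## References

Where an arXiv number is given, result numbers refer to the arXiv version.

[B] R. J. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).

[BGV] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[CX] J. Cheng and Y. Xu, *Viscosity solution to complex Hessian equations on compact Hermitian manifolds*, J. Funct. Anal. 289 (2025), 110936. arXiv:2406.00953.

[D] S. Dinew, *An inequality for mixed Monge–Ampère measures*, Math. Z. 262 (2009). arXiv:0705.0974.

[DL] S. Dinew and C. H. Lu, *Mixed Hessian inequalities and uniqueness in the class $\mathcal E(X,\omega,m)$*, Math. Z. 279 (2015). arXiv:1404.6202.

[G] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[GL] V. Guedj and C. H. Lu, *Degenerate complex Hessian equations on compact Hermitian manifolds*. arXiv:2302.03354.

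[K] S. Kołodziej, *The Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).

[KN1] S. Kołodziej and N. C. Nguyen, *Weak solutions of complex Hessian equations on compact Hermitian manifolds*, Compos. Math. 152 (2016). arXiv:1507.06755.

[KN2] S. Kołodziej and N. C. Nguyen, *Complex Hessian measures with respect to a background Hermitian form*. arXiv:2308.10405.

[PSWZ] K. Pang, H. Sun, Z. Wang and X. Zhou, *Degenerate complex Hessian type equations on compact Hermitian manifolds and applications*. arXiv:2512.07084.

[S] H. Sun, *Mixed Hessian inequalities on Hermitian manifolds and applications*. arXiv:2512.08552.

[Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018).
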